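# On Hypercontractivity, Maximal Correlation and Rate in Non-Interactive Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamath and Anantharam showed that, for the doubly symmetric binary source, hypercontractivity rules out every non-interactive simulation that maximal correlation rules out. We prove this for *every* pair of binary random variables, and we determine the whole hypercontractivity ribbon of such a pair. We also prove it for the noise operator on any finite probability space, by means of a sharp inequality valid for all sources. The statement fails for general sources: already on $3\times2$ alphabets, the maximal correlation can be near $0$ while all slopes of the ribbon are near $1$. Finally, we answer a question of Kamath and Anantharam by giving a binary source and target for which one sample can be simulated but the simulation capacity is zero.

## I. Introduction

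Two agents who observe correlated sequences and cannot communicate may wish to produce outputs with a prescribed joint law. Gács and Körner [2] studied this problem when the outputs are common random bits, and Wyner [3] when the inputs are. We use the general formulation of Kamath and Anantharam [1].

**Definition 1.** Let the source $P(x,y)$ and the target $Q(u,v)$ be laws on finite sets. Alice sees $X^n$ and Bob sees $Y^n$, where the pairs $(X_i,Y_i)$ are i.i.d. with law $P$. Each has private randomness.

- $Q$ is *simulable* from $P$ if, for every $\epsilon>0$ and some $n$, they can output a pair within total variation distance $\epsilon$ of $Q$.
- The *simulation capacity* $R^*$ is the supremum of the rates $R$ such that, for every $\epsilon>0$ and some $n$, they can output $\lceil nR\rceil$ pairs within distance $\epsilon$ of i.i.d. copies of $Q$.

There are two standard tests for impossibility. Witsenhausen's test [4] compares maximal correlations. The test of [1] compares hypercontractivity ribbons, building on Ahlswede and Gács [5]. The main result of [1] is that every slope $s_p$ of the ribbon is at least the squared maximal correlation $\rho_m^2$, and that the second test subsumes the first exactly when the source satisfies

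$$\inf_{p\ne1}s_p(X;Y)=\rho_m^2(X;Y).\tag{1}$$

The inequalities of Bonami, Beckner and Borell [6]–[8] give (1) for the doubly symmetric binary source (DSBS). It is also shown in [1] that (1) holds when one of the two strong data processing constants equals $\rho_m^2$, and binary-input symmetric channels with uniform input are noted as examples. Among binary pairs, that criterion covers only a set of measure zero (Remark 1). No source violating (1) is given there.

Later work gave algorithms for approximately deciding simulability, with bounds on the number of samples needed [9]–[11]. Exact hypercontractive constants are known for special sources. These include the erasure channel, studied by Nair and Wang [12], and the forward inequality for the noise operator on a biased bit, studied by Oleszkiewicz [13] and Cao et al. [14]. Mossel, Oleszkiewicz and Sen [15] proved reverse inequalities for the noise operator on every finite space, but their constants do not reach (1).

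We prove the following.

1. Equality (1) holds for all binary sources (Theorem 1). Every slope of such a source is given by a formula or by the unique root of one scalar equation (Theorem 2).
2. If $\alpha$ and $\beta$ are the least and greatest values of $P(x,y)/(P_X(x)P_Y(y))$, then for all positive $f,g$,
$$\|f\|_\alpha\|g\|_\alpha\le\mathbb E f(X)g(Y)\le\|f\|_\beta\|g\|_\beta$$
(Theorem 3). This gives (1) for all noise operators.
3. Equality (1) fails on $3\times2$ alphabets by the largest possible margin (Theorem 4). So Theorem 1 is optimal in the alphabet sizes.
4. Simulability does not imply $R^*>0$ (Theorems 5 and 6). Whether it does was left open in [1, Sec. I].

Write $Z(a,b)$, for $0<a<b<1$, for the law of bits $X\le Y$ with $\Pr(X=1)=a$ and $\Pr(Y=1)=b$. Two examples illustrate the results.

### A. Example 1

The source $Z(1/3,2/3)$ is uniform on three points and has $\rho_m=1/2$. The criterion of [1] does not apply to it. Theorem 1 shows that $s_p=1/4$ at $p=3$ and at no other $p$. In particular, for all sets $S,T$,

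$$\Pr(X^n\in S,\,Y^n\in T)\le\big(\Pr(X^n\in S)\Pr(Y^n\in T)\big)^{2/3}.$$

### B. Example 2

With the same source, let both agents evaluate longer and longer truncations of $x_1\wedge(x_2\vee(x_3\wedge(x_4\vee\cdots)))$ on their strings. The law of the outputs converges exponentially fast to $Z(1/7,4/7)$. Theorem 6 shows that no scheme produces this target at a positive rate.

Section II recalls the tools. Section III compares the two tests, and Section IV treats the capacity. Two proofs are deferred to the Appendix.

## II. Main Tools: Maximal Correlation and the Hypercontractivity Ribbon

All alphabets are finite, and all marginals have full support.

### A. Maximal correlation

The maximal correlation $\rho_m(X;Y)$ is the supremum of $\mathbb Ef(X)g(Y)$ over functions of mean zero and variance at most one. If $Y\in\{0,1\}$, then $\rho_m^2=\operatorname{Var}(\mathbb E[Y|X])/\operatorname{Var}(Y)$.

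### B. Hypercontractivity

For $W>0$, let $\|W\|_p=(\mathbb EW^p)^{1/p}$ and $\|W\|_0=\exp\mathbb E\log W$. For $p\ne1$, the *slope* $s_p(X;Y)$ is the least $s\in[0,1]$ such that, with $q=1+s(p-1)$ and for all $g>0$,

$$\|\mathbb E[g(Y)|X]\|_p\le\|g(Y)\|_q\quad(p>1),\qquad \|\mathbb E[g(Y)|X]\|_p\ge\|g(Y)\|_q\quad(p<1).\tag{2}$$

By taking limits, (2) extends to $g\ge0$. The *ribbon* $\mathcal R(X;Y)$ consists of $(1,1)$ and the pairs $(p,q)$ with $s\in[s_p,1]$. Put

$$\underline s(X;Y)=\inf_{p\ne1}s_p(X;Y).$$

We use the following facts from [1, Sec. II].

- With $p'=p/(p-1)$, condition (2) is equivalent to $\mathbb Efg\le\|f\|_{p'}\|g\|_q$ for all $f,g>0$ when $p>1$, and to the reverse inequality when $p<1$. Since $(p,q)\mapsto(q',p')$ preserves $(q-1)/(p-1)$, it follows that $\underline s(X;Y)=\underline s(Y;X)$.
- Neither $\rho_m$ nor $s_p$ increases under local processing. For independent pairs, each equals its maximum over the pairs.
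- If $(U,V)$ is simulable from $(X,Y)$, then $\rho_m(U;V)\le\rho_m(X;Y)$ and $\mathcal R(X;Y)\subseteq\mathcal R(U;V)$.

Say that hypercontractivity *subsumes* maximal correlation for a source if, for every target, this inclusion of ribbons implies this inequality of maximal correlations.

**Theorem A** ([1, Thm. 1 and Cor. 1]). *Every source satisfies $\underline s\ge\rho_m^2$. Equality holds if and only if hypercontractivity subsumes maximal correlation for that source.*

## III. Main Results

### A. The ribbon of a binary source determines its maximal correlation

Let $X,Y\in\{0,1\}$. If $\rho_m$ is $0$ or $1$, then $s_p=\rho_m^2$ for all $p$. Otherwise, relabel $Y$ so that the correlation is positive, and put

$$b_x=\Pr(Y=1|X=x),\qquad a_y=\Pr(X=1|Y=y).$$

Then $b_1-b_0$ and $a_1-a_0$ lie in $(0,1)$, and their product is $\rho_m^2$. Define

$$\Delta(p)=(1-b_0-b_1)+(p-1)(b_1-b_0)(1-a_0-a_1).$$

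**Theorem 1.** *Every pair of binary random variables satisfies $\underline s=\rho_m^2$. If $0<\rho_m<1$ and $p\ne1$, then $s_p=\rho_m^2$ if and only if $\Delta(p)=0$.*

*Remark 1.* The criterion of [1, Cor. 3] asks that $\operatorname{Ent}(\mathbb E[g|X])\le\rho_m^2\operatorname{Ent}(g)$ for all $g(Y)>0$, or the same with $X$ and $Y$ exchanged. Here $\operatorname{Ent}(g)=\mathbb Eg\log g-\mathbb Eg\log\mathbb Eg$. For $g=1+t(Y-\mathbb EY)$ the two sides agree to order $t^2$. Their $t^3$ terms must then also agree, which gives $b_0+b_1=1$. So for $0<\rho_m<1$, that criterion requires one of the two channels to be symmetric.

The proof identifies the critical points of a ratio of norms with the fixed points of a one-dimensional map. This correspondence is familiar from spin systems on trees [16]. We control the map by its Schwarzian derivative, a standard device in one-dimensional dynamics [17].

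Put $\lambda=p-1$ and

$$A(t)=\log\frac{1-b_1+b_1e^t}{1-b_0+b_0e^t},\qquad B(t)=\log\frac{1-a_1+a_1e^t}{1-a_0+a_0e^t},\qquad G(t)=\frac{B(\lambda A(t))}{\lambda},$$

$$F_s(t)=\frac1\lambda\log\frac{\|\mathbb E[e^{tY}|X]\|_p}{\|e^{tY}\|_{1+s\lambda}}.$$

Every positive function of $Y$ is a multiple of some $e^{tY}$. So for $s\in[0,1]$, we have $s\ge s_p$ if and only if $F_s\le0$ on $\mathbb R$. Note that $F_s(0)=G(0)=0$.

**Lemma 1.**

*(i) $F_s'(t)$ has the same sign as $G(t)-st$.*

*(ii) $0<G'<1$, $G'(0)=\rho_m^2$, and $G''(0)=\rho_m^2\Delta(p)$.*

*(iii) $(A')^{-1/2}$ and $(G')^{-1/2}$ are strictly convex.*

*Proof.* Let $h=\mathbb E[e^{tY}|X]$, which is a multiple of $e^{A(t)X}$. Let $\pi(z)=P_Y(1)e^z/(P_Y(0)+P_Y(1)e^z)$. For all $p$ and $q=1+s\lambda$, including the value $0$,

$$\frac d{dt}\log\|h\|_p=\frac{\mathbb E[h^\lambda Ye^{tY}]}{\mathbb E[h^\lambda e^{tY}]}=\pi(t+\lambda G(t)),\qquad \frac d{dt}\log\|e^{tY}\|_q=\pi(t+\lambda st).$$

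Since $\pi$ is strictly increasing, (i) follows.

Put $\pi_x=b_xe^t/(1-b_x+b_xe^t)$, so that $\pi_x'=\pi_x(1-\pi_x)$. Then

$$A'=\pi_1-\pi_0\in(0,1),\qquad A''/A'=1-\pi_0-\pi_1.$$

The analogous formulas hold for $B$. Since $G'=B'(\lambda A)A'$, we obtain (ii).

The Schwarzian derivative is $\mathcal S\phi=(\phi''/\phi')'-\frac12(\phi''/\phi')^2$. We compute

$$\mathcal SA=-\pi_0(1-\pi_0)-\pi_1(1-\pi_1)-\tfrac12(1-\pi_0-\pi_1)^2=\tfrac12\big((A')^2-1\big)<0.$$

Likewise $\mathcal SB<0$. The chain rule gives

$$\mathcal SG=\lambda^2(A')^2\,(\mathcal SB)(\lambda A)+\mathcal SA<0.$$

Now (iii) follows from the identity $\big((\phi')^{-1/2}\big)''=-\frac12(\phi')^{-1/2}\,\mathcal S\phi$. ∎

*Proof of Theorem 1.* We may assume $0<\rho_m<1$. If $s=\sup G'$, then by (i), $F_s$ is largest at $0$. Hence

$$s_p\le\sup_tG'(t).\tag{3}$$

Suppose $\Delta(p)=0$. Then the convex function $(G')^{-1/2}$ is stationary at $0$, so $\sup G'=G'(0)=\rho_m^2$. By (3) and Theorem A, $s_p=\rho_m^2$.

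Suppose $\Delta(p)\ne0$. Then $G(t)-\rho_m^2t$ has the same strict sign on both sides of $0$, near $0$. So $F_{\rho_m^2}$ is strictly monotone there and takes positive values. Thus $s_p>\rho_m^2$.

The function $\Delta$ has a root $p\ne1$ unless exactly one of $1-b_0-b_1$ and $1-a_0-a_1$ is zero. By the symmetry of $\underline s$, it remains to treat $b_0+b_1=1$. In that case $0<b_0<b_1<1$, so $A$ is bounded. Also $A''(0)=0$, so (iii) gives $A'\le A'(0)$. By (3),

$$s_p\le A'(0)\sup_tB'(\lambda A(t))\longrightarrow A'(0)B'(0)=\rho_m^2\qquad(p\to1).\qquad∎$$

### B. The remaining slopes of a binary source

The only method available in [1] for computing a ribbon was a search over a grid. For binary sources, Lemma 1 determines the whole ribbon, forward and reverse.

**Theorem 2.** *Let $0<\rho_m<1$, $p\ne1$ and $\Delta(p)\ne0$.*

*(a) If $p>1$, or if $P$ has no zero entry, then the equation*

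$$\|\mathbb E[e^{tY}|X]\|_p=\|e^{tY}\|_{1+(p-1)G(t)/t}$$

*has exactly one root $t\ne0$, and $s_p=G(t)/t$ at that root.*

*(b) Otherwise $p<1$ and, after relabelling, $P=Z(a,b)$. Then $q=1+s_p(p-1)$ is given by*

$$q=p\,\frac{\log b}{\log a}\quad(p\le0),\qquad \frac1q-1=\Big(\frac1p-1\Big)\frac{\log(1-a)}{\log(1-b)}\quad(0<p<1).$$

The proof is in Appendix A.

### C. An upper bound for every source

Theorem A bounds $\underline s$ from below. The next result bounds it from above, on any alphabets.

**Theorem 3.** *Let $\alpha$ and $\beta$ be the minimum and maximum of $P(x,y)/(P_X(x)P_Y(y))$. For all $f,g>0$,*

$$\|f(X)\|_\alpha\|g(Y)\|_\alpha\le\mathbb Ef(X)g(Y)\le\|f(X)\|_\beta\|g(Y)\|_\beta.\tag{4}$$

*Consequently, $\rho_m\le\sqrt{\underline s}\le\min\{1-\alpha,\ \beta-1\}$.*

*Proof.* If $\alpha=1$ or $\beta=1$, then $X$ and $Y$ are independent and there is nothing to prove. The lower bound for $\alpha=0$ is Jensen's inequality. The upper bound for $\beta\ge2$ follows from Cauchy–Schwarz. So let $r\in\{\alpha,\beta\}$ lie in $(0,2)\setminus\{1\}$, and put

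$$L(x)=\frac{x^r-1}{r},\qquad \Psi(x)=\frac{x-1-L(x)}{1-r}.$$

We claim that

$$\Psi(x)+\Psi(y)+(x-1)(y-1)\ge0\qquad(x,y>0).\tag{5}$$

We have $\Psi(1)=\Psi'(1)=0$ and $\Psi''(x)=x^{-2c}$, where $c=1-r/2\in(0,1)$. Thus $\Psi\ge0$, and it suffices to treat $y<1<x$. Bernoulli's inequality gives $\Psi''(z)\ge(1+c(z-1))^{-2}$ for $z>0$. Integrating twice,

$$\Psi(x)\ge\int_0^{x-1}\frac{u}{1+cu}\,du,\qquad \Psi(y)\ge\int_0^{1-y}\frac{v}{1-cv}\,dv.$$

The two integrands are increasing functions inverse to each other. By Young's inequality, the integrals sum to at least $(x-1)(1-y)$. This proves (5).

For either choice of $r$, the measure $P'=(P-rP_XP_Y)/(1-r)$ is a probability law with the same marginals as $P$. Substitute $f(X)$ and $g(Y)$ in (5) and average under $P'$. In terms of expectations under $P$, this gives

$$\frac{\mathbb Efg-1-r(\mathbb Ef-1)(\mathbb Eg-1)-L(\|f\|_r)-L(\|g\|_r)}{1-r}\ge0.\tag{6}$$

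If $r<1$, scale $f$ and $g$ so that $\mathbb Ef=\mathbb Eg$ and $\|f\|_r\|g\|_r=1$. Since $L(w)+L(1/w)\ge0$, (6) gives $\mathbb Efg\ge1$.

If $r>1$, scale them so that $\mathbb Ef\,\mathbb Eg=1$ and $\|f\|_r=\|g\|_r=w$. Then $(\mathbb Ef-1)(\mathbb Eg-1)\le0$. So (6) and Bernoulli's inequality give $\mathbb Efg\le1+2L(w)\le w^2$.

This proves (4). It places $(p,q)=(r',r)$ in the ribbon, and this point has slope $(r-1)^2$. When $\alpha=0$ or $\beta\ge2$, the corresponding bound on $\underline s$ is trivial. ∎

**Corollary 1.** *Let $\mu$ be a law on at least two points, and suppose that*

$$P(x,y)=\rho\,\mu(x)1_{x=y}+(1-\rho)\mu(x)\mu(y)$$

*is non-negative, where $\rho$ may have either sign. Then $\underline s=\rho_m^2=\rho^2$. In particular, (1) holds for every $k$-ary symmetric source.*

*Proof.* Conditional expectation multiplies mean-zero functions by $\rho$, so $\rho_m=|\rho|$. Also $1-\rho$ equals $\alpha$ if $\rho\ge0$, and equals $\beta$ if $\rho\le0$. ∎

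*Remark 2.* By tensorization, every source with $\alpha>0$ satisfies

$$\Pr(X^n\in S,\,Y^n\in T)\ge\big(\Pr(X^n\in S)\Pr(Y^n\in T)\big)^{1/\alpha}.$$

For the DSBS, this is the inequality from [18] used in [1, Example 2]. For the source of Corollary 1 with $0<\rho<1$ and sets of measure $\epsilon$, the bound is $\epsilon^{2/(1-\rho)}$. This improves the bound $\epsilon^{(2-\sqrt\rho)/(1-\sqrt\rho)}$ of [15]. By Theorem A, the norm index $1-\rho$ in (4) cannot be increased for any $\mu$.

### D. Failure on larger alphabets

One would like (1) to hold for every source. In fact, for no positive value of $\rho_m$ is there a nontrivial upper bound on $\underline s$.

**Theorem 4.** *For every $\rho\in(0,1)$ and $\eta>0$, there is a source with $|\mathcal X|=3$ and $|\mathcal Y|=2$ such that $\rho_m=\rho$ and $s_p\ge1-\eta$ for all $p\ne1$.*

*Proof.* Let $0<\epsilon<\delta<1$. Take events $E_1\subset E_2\subset E_3$ of probabilities $\delta\epsilon$, $\epsilon$ and $\epsilon/\delta$. Set $X=1_{E_1}+1_{E_3}$ and $Y=1_{E_2}$. Then $h=\mathbb E[Y|X]$ equals $0$, $\delta/(1+\delta)$ and $1$ at $X=0,1,2$. Hence

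$$\rho_m^2=\frac{2\delta/(1+\delta)-\epsilon}{1-\epsilon}.$$

For small $\epsilon$, choose $\delta$ to make this equal to $\rho^2$. As $\epsilon\to0$, we have $\delta\to\rho^2/(2-\rho^2)$, so $\gamma:=\log\delta/\log\epsilon\to0$.

Let $s=s_p$ and $q=1+s(p-1)$. It suffices to show that $s\ge(1-\gamma)/(1+\gamma)$ for every $p\neq1$. In the first three cases we apply (2) to $g=Y$, for which $\|g\|_q=\epsilon^{1/q}$ when $q>0$.

*Case $p\ge2$.* Since $h=1$ on $E_1$, we have $\|h\|_p\ge\epsilon^{(1+\gamma)/p}$. So $q\ge p/(1+\gamma)$, and $1-s=(p-q)/(p-1)\le2\gamma/(1+\gamma)$.

*Case $0<p<2$.* The function $h$ vanishes off $E_3$ and has conditional mean $\delta$ on $E_3$. By Jensen's inequality, $\|h\|_p\ge\epsilon^{\gamma+(1-\gamma)/p}$ for $p>1$, and the reverse holds for $p<1$. In both cases (2) gives $sp\ge(1-\gamma)q$. That is,

$$s\ge\frac{1-\gamma}{1+\gamma(p-1)}\ge\frac{1-\gamma}{1+\gamma}.$$

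*Case $p=0$.* Here $\|h\|_0=0$, so $q\le0$ and $s=1$.

*Case $p<0$.* Let $g=\tau$ on $E_2$ and $g=1$ elsewhere. Since $\mathbb E[g|X]=\tau$ on $E_1$,

$$\|\mathbb E[g|X]\|_p\le\tau\epsilon^{(1+\gamma)/p}.$$

As $\tau\downarrow0$, the ratio $\|g\|_q/\tau$ tends to $\infty$ if $q\ge0$, and to $\epsilon^{1/q}$ if $q<0$. So (2) forces $q<0$ and $|q|\ge|p|/(1+\gamma)$. Hence $s=(1+|q|)/(1+|p|)\ge1/(1+\gamma)$. ∎

**Corollary 2.** *Let $|\mathcal X|,|\mathcal Y|\ge2$. Hypercontractivity subsumes maximal correlation for all sources on $\mathcal X\times\mathcal Y$ if and only if both alphabets are binary. For every binary source with $0<\rho_m<1$, it is strictly the stronger test.*

*Proof.* Combine Theorems A, 1 and 4. The example of Theorem 4 extends to all larger alphabets by exchanging $X$ and $Y$ if necessary and splitting symbols with private randomness. Neither operation changes $\rho_m$ or $\underline s$.

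For the last claim, take as target an example from Theorem 4 with the same $\rho_m$ as the source and with $\underline s>\rho_m^2$. It passes the maximal correlation test and fails the ribbon test. ∎

We do not classify the individual sources on larger alphabets that satisfy (1).

## IV. Non-Interactive Simulation at a Positive Rate

Both tests concern a single output pair. We now show that even a complete solution of the single-pair problem would not decide whether $R^*>0$.

Write $\mu_c(f)$ for the mean of $f$ under i.i.d. $\operatorname{Ber}(c)$ inputs. A *monotone function* will mean a non-decreasing map $\{0,1\}^n\to\{0,1\}$ for some finite $n$.

**Theorem 5.** *For the source $Z(a,b)$ and the target $Z(u,v)$, we have $R^*>0$ if and only if some monotone function $h$ satisfies $\mu_a(h)\ge u$ and $\mu_b(h)\le v$.*

We need the following removal lemma. The lemma and its method are essentially due to Friedgut and Regev [19] and Lifshitz [20]. Appendix B proves the form used here.

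**Lemma 2.** *Fix the source $Z(a,b)$. For every $\epsilon>0$ there are $\theta>0$ and $j$, independent of $n$, with the following property. If $f,g:\{0,1\}^n\to[0,1]$ satisfy $\mathbb Ef(X^n)g(Y^n)\le\theta$, then some monotone $h$ depending on at most $j$ coordinates satisfies*

$$\mu_a(f(1-h))\le\epsilon,\qquad \mu_b(gh)\le\epsilon.$$

*Proof of Theorem 5.* Suppose $h$ exists and has $n$ inputs. Then $h(X^n)\le h(Y^n)$. Alice privately turns some ones into zeros to bring her mean to $u$. Bob privately turns some zeros into ones to bring his mean to $v$. The resulting law is $Z(u,v)$, so $R^*\ge1/n$.

Now suppose no such $h$ exists. Call a monotone function *$\epsilon$-good* if $\mu_a(h)\ge u-\epsilon$ and $\mu_b(h)\le v+\epsilon$. Thus no function is $0$-good. Let

$$I_t(h)=\mu_a(h\mid x_t=1)-\mu_a(h\mid x_t=0).$$

*Step 1. If $h_l$ is $\epsilon_l$-good and $\epsilon_l\to0$, then $\mu_a(h_l)\to u$.*

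Otherwise $\mu_a(h_l)\ge u+\eta$ along a subsequence, for some $\eta>0$. Fix $k$ with $(u+\eta)(1-(1-a)^k)\ge u$, and multiply $h_l$ by the OR of $k$ new variables. The product has $\mu_a$-mean at least $u$. Its $\mu_b$-mean is at most $(v+\epsilon_l)(1-(1-b)^k)$, which is at most $v$ for large $l$. So it is $0$-good, a contradiction.

*Step 2. For every $k$ there is $\tau>0$ such that every $\tau$-good function has more than $k$ coordinates with $I_t\ge\tau$.*

Otherwise, after padding and permuting coordinates, there are $(1/l)$-good functions $h_l$ with $I_t(h_l)<1/l$ for all $t>k$. Let $h_{l,z}$ be obtained by fixing the first $k$ coordinates to $z$. Since $I_t(h_l)$ is an average of the $I_t(h_{l,z})$ with fixed positive weights, $\max_tI_t(h_{l,z})\to0$. Pass to a subsequence along which $\mu_a(h_{l,z})\to m_z$ for each $z$.

We claim that $m_z>0$ implies $\mu_b(h_{l,z})\to1$. Put $f=h_{l,z}$ and $g=1-f$. Monotonicity gives $\mathbb Efg=0$, so for any fixed $\epsilon$, Lemma 2 provides a monotone $h$ depending on at most $j$ coordinates.

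Flipping one of these coordinates changes the conditional $\mu_a$-mean of $f$ given them by at most $\max_tI_t(f)/\min(a,1-a)^j$. So all these conditional means are $m_z+o(1)$. Therefore $m_z\,\mu_a(1-h)\le\epsilon+o(1)$, and

$$\mu_b(f)\ge\mu_b(h)-\epsilon\ge\mu_a(h)-\epsilon\ge1-\epsilon/m_z-\epsilon-o(1).$$

As $\epsilon$ is arbitrary, the claim follows.

The function $h^*(z)=1_{m_z>0}$ is monotone. It satisfies $\mu_a(h^*)\ge\lim\mu_a(h_l)\ge u$. By the claim, $\mu_b(h^*)\le\liminf\mu_b(h_l)\le v$. So $h^*$ is $0$-good, a contradiction.

*Step 3. Different outputs need disjoint sets of coordinates.*

Suppose a rate $R>0$ is achievable. Fix $k>1/R$, and take $\tau$ from Step 2. Consider a sequence of schemes with error tending to $0$, each using $n$ samples to output $m\ge Rn$ pairs $(U_i,V_i)$. All $o(1)$ terms below are uniform in the output indices.

Put $f_i(x)=\Pr(U_i=1|X^n=x)$ and $g_i(y)=\Pr(V_i=0|Y^n=y)$. Then $\mathbb Ef_ig_i=\Pr(U_i=1,V_i=0)=o(1)$. Lemma 2 gives monotone functions $h_i$ on $\{0,1\}^n$ with

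$$\Pr(U_i=1,\,h_i(X^n)=0)=o(1),\qquad \Pr(V_i=0,\,h_i(Y^n)=1)=o(1).$$

So $h_i$ is $o(1)$-good. By Step 1, $\mu_a(h_i)=u+o(1)$, and hence $\Pr(U_i\ne h_i(X^n))=o(1)$. The outputs are asymptotically independent, so $\operatorname{Cov}(h_i(X^n),h_{i'}(X^n))=o(1)$ for $i\ne i'$.

By Harris's inequality [21], monotone functions of independent bits have non-negative covariance. Applying it conditionally on $X_t$ gives, for every $t$,

$$\operatorname{Cov}(h_i(X^n),h_{i'}(X^n))\ge a(1-a)\,I_t(h_i)I_t(h_{i'}).$$

The $m$ sets $\{t:I_t(h_i)\ge\tau\}$ are therefore eventually disjoint. By Step 2, each has more than $k$ elements. Thus $n\ge km\ge kRn>n$, a contradiction. ∎

**Theorem 6.** *The target $Z(1/7,4/7)$ is simulable from the source $Z(1/3,2/3)$, but its simulation capacity is $0$.*

The proof compares biased measures through the Kruskal–Katona theorem, as in Ellis, Keller and Lifshitz [22]. We use that theorem [23], [24] in the following form. Among families of a given size of strings of a given length and weight, the family of lexicographically largest strings has the fewest strings coordinatewise above it at each greater weight.

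*Proof.* Let $\ell_k$ be the indicator that $x_1\cdots x_{2k}$ is lexicographically at least $1010\cdots10$, with $\ell_0=1$. This function is monotone, since $\ell_k=x_1\wedge(x_2\vee\ell_{k-1}(x_3,\dots,x_{2k}))$. The same identity gives

$$\mu_c(\ell_k)=c^2+c(1-c)\mu_c(\ell_{k-1}).$$

So $\mu_{1/3}(\ell_k)$ and $\mu_{2/3}(\ell_k)$ decrease strictly to $1/7$ and $4/7$. When both agents apply $\ell_k$, the output law converges to the target.

Suppose a monotone $h$ has $\mu_{1/3}(h)\ge1/7$. This mean is a rational number whose denominator is a power of $3$, so it is strictly larger than $1/7$. Hence $\mu_{1/3}(h)>\mu_{1/3}(\ell_k)$ for some $k$.

View $h$ and $\ell_k$ as subsets of $\{0,1\}^{3N}$. As $N\to\infty$, their densities at weights $N$ and $2N$ converge to their $\mu_{1/3}$-means and $\mu_{2/3}$-means. So for large $N$, $h$ contains more strings of weight $N$ than $\ell_k$ does.

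For $N\ge2k$, every string of weight $2N$ in $\ell_k$ lies above a string of weight $N$ in $\ell_k$: turn $N$ ones outside the first $2k$ positions into zeros. By Kruskal–Katona and monotonicity, $h$ therefore contains at least as many strings of weight $2N$ as $\ell_k$ does. Letting $N\to\infty$,

$$\mu_{2/3}(h)\ge\mu_{2/3}(\ell_k)>4/7.$$

Theorem 5 now gives $R^*=0$. ∎

We do not characterize $R^*>0$ for sources and targets beyond those of Theorem 5.

## Appendix

### A. Proof of Theorem 2

If $P$ has no zero entry, then $B$ is bounded, and so is $G$. Otherwise, flipping both labels if necessary, $P=Z(a,b)$ and

$$A(t)=t-\log(1-b_0+b_0e^t),\qquad B(t)=\log(1-a_1+a_1e^t).$$

Here $A$ is concave and bounded above, while $B$ is convex, increasing and bounded below. So $G$ is bounded if $p>1$, and concave if $p<1$.

*Existence in (a).* By Theorem 1 we may fix $s_0\in(\rho_m^2,s_p)$. Since $G$ is bounded and $G'(0)=\rho_m^2$, the set $K=\{t\ne0:G(t)/t\ge s_0\}$ is compact.

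Let $s_0\le s<s_p$. Then $F_s$ takes positive values, and by Lemma 1(i) it decreases in $|t|$ for large $|t|$. So it has a positive maximum at some $t_s\ne0$. There $G(t_s)/t_s=s$, so $t_s\in K$.

Let $t$ be a limit point of $t_s$ as $s\uparrow s_p$. Then $t\neq0$, $G(t)/t=s_p$ and $F_{s_p}(t)\ge0$. Since $F_{s_p}\le0$, this $t$ is a root.

*Uniqueness in (a).* Let $t\ne0$ be any root, and put $s=G(t)/t\in(0,1)$. Then $F_s(0)=F_s(t)=0$. The function $H(z)=G(z)-sz$ vanishes at $0$ and $t$. By Rolle's theorem and Lemma 1(i), it also vanishes between them.

By Lemma 1(iii), $H'$ has at most two zeros. Hence it has exactly two, and its signs are $-,+,-$. So $H$ has exactly three zeros, with signs $+,-,+,-$. It follows that $F_s\le0$, with equality only at $0$ and $t$.

Thus $s\ge s_p$. Since $F_s(t)$ is strictly decreasing in $s$, no smaller $s$ satisfies (2), so $s=s_p$. Therefore $t$ is the only nonzero zero of $F_{s_p}$.

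*Part (b).* Let $\rho_m^2\le s\le1$. The function $G(t)-st$ is concave and vanishes at $0$. It is non-positive for $t>0$. On $t<0$ it changes sign at most once, from $-$ to $+$. So $F_s\le0$ if and only if $\lim_{t\to-\infty}F_s(t)\le0$. Since $s_p>\rho_m^2$, this limiting condition determines $s_p$.

The function $\mathbb E[e^{tY}|X]$ equals $e^t$ at $X=1$, and tends to $(1-b)/(1-a)$ at $X=0$. With $q=1+s(p-1)$, the limiting condition therefore reads:

- $(1-a)^{1/p-1}\ge(1-b)^{1/q-1}$, if $0<p<1$;
- $q\le0$, if $p=0$;
- $q<0$ and $a^{1/p}\ge b^{1/q}$, if $p<0$.

The largest admissible $q$ is the one stated. ∎

### B. Proof of Lemma 2

Expand $f$ and $g$ in the orthonormal product bases for $\operatorname{Ber}(a)$ and $\operatorname{Ber}(b)$ inputs, respectively. With $\rho=\rho_m(X;Y)<1$,

$$\mathbb Ef(X^n)g(Y^n)=\sum_S\rho^{|S|}\hat f(S)\hat g(S).\tag{7}$$

Let $\operatorname{Inf}_t(f)=\sum_{S\ni t}\hat f(S)^2$. We use the following consequence of the two-function case of Mossel's Gaussian bound [25, Thm. 1.14].

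> For a fixed source with $\rho_m<1$ and any $\eta>0$, there are $\tau,c>0$, independent of $n$, such that any $[0,1]$-valued $f,g$ with means at least $\eta$ and all influences at most $\tau$ satisfy $\mathbb Ef(X^n)g(Y^n)\ge c$.

Take $\eta=\epsilon/2$. Choose $\sigma\in(0,1)$ so that $\rho^d(1-\sigma^{2d})\le c/2$ for all integers $d\geq 0$. The noise operator $T_\sigma$ multiplies $\hat f(S)$ by $\sigma^{|S|}$. It preserves means and the range $[0,1]$.

Call $f$ *regular* if all influences of $T_\sigma f$ are at most $\tau$. By (7) and Cauchy–Schwarz, regular functions $f,g$ with means at least $\eta$ satisfy $\mathbb Efg\ge c/2$.

For a set $J$ of coordinates and $z\in\{0,1\}^J$, let $f_z$ be the corresponding restriction of $f$. Define

$$\mathcal E(f,J)=\mathbb E_z\|T_\sigma f_z\|_2^2=\sum_S\sigma^{2|S\setminus J|}\hat f(S)^2\in[0,1].$$

This quantity increases with $J$, and

$$\mathcal E(f,\{t\})-\mathcal E(f,\emptyset)=(\sigma^{-2}-1)\operatorname{Inf}_t(T_\sigma f).$$

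Start with $J=\emptyset$. If $f_z$ is irregular with probability greater than $\eta$, add to $J$ one offending coordinate for each irregular $z$. This adds at most $2^{|J|}$ coordinates. Applying the last identity to each $f_z$ shows that $\mathcal E(f,J)$ rises by at least $\eta\tau(\sigma^{-2}-1)$. Treat $g$ in the same way.

Since $\mathcal E(f,J)+\mathcal E(g,J)\le2$, the process stops with $|J|\le j$, where $j$ does not depend on $n$, $f$ or $g$. At that point each of $f$ and $g$ has an irregular restriction with probability at most $\eta$.

For $w\in\{0,1\}^J$, set $h(w)=1$ exactly when $w\ge z$ for some $z$ such that $f_z$ is regular with mean at least $\eta$. Then $h$ is monotone, and $\mu_a(f(1-h))\le2\eta=\epsilon$.

Put $\kappa=\min\{a,b-a,1-b\}$, and choose $0<\theta<\kappa^jc/2$. Suppose $h(w)=1$, with witness $z$, and suppose $g_w$ is regular with mean at least $\eta$. The pair $(z,w)$ has probability at least $\kappa^j$ under the source. Hence $\mathbb Efg\ge\kappa^jc/2>\theta$, contrary to the hypothesis.

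So wherever $h(w)=1$, the restriction $g_w$ is irregular or has mean below $\eta$. This gives $\mu_b(gh)\le2\eta=\epsilon$. ∎
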